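\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\HSpin}{\mathrm{HSpin}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\begin{document}
\title{The mod 2 cohomology of classifying spaces of half-spin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $n$ be a positive multiple of $4$, and let $\zeta\in\Spin(n)$ be one of the two central involutions lying over $-1\in SO(n)$. The half-spin, or semispin, group is $\HSpin(n)=\Spin(n)/\langle\zeta\rangle$. An outer automorphism exchanges the two choices of $\zeta$. At odd primes, $B\HSpin(n)$ has the same cohomology as $BSO(n)$. From now on, cohomology has coefficients in $k=\mathbb{F}_2$.

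Quillen determined $H^*(B\Spin(n))$ for every $n$ \cite[Theorem 6.5]{Qui}. Much less is known for central quotients of the classical groups. Kono and Mimura treated $PSp(4m+2)$ \cite{KM}. Toda used a spectral sequence for central quotients to treat the projective unitary, symplectic and orthogonal groups of degree $4m+2$, as well as $PU(4)$ and $PSp(4)$ \cite{Tod}. Kubrak and Scavia carried his method over to Hodge and de Rham cohomology \cite{KS}. For the half-spin groups, the Hopf algebra $H^*(\HSpin(n))$ was found by Ishitoya, Kono and Toda \cite{IKT}, and $H^*(B\HSpin(n))$ has been studied in low degrees because of its role in string theory; see \cite{Kne}. As far as we know, the only cases computed in all degrees are $\HSpin(4)\cong Sp(1)\times SO(3)$ and $\HSpin(8)\cong SO(8)$.

We compute $H^*(B\HSpin(n))$ additively, in all degrees, for every $n$ not divisible by $16$. The additive group $\Ga$ over $k$ acts on $H^*(B\Spin(n))$ by translating the variable of the polynomial $x^n+w_2x^{n-2}+\cdots+w_n$. We prove that Toda's spectral sequence collapses, so that
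$$\operatorname{gr}H^*(B\HSpin(n))\cong H^*\bigl(\Ga,H^*(B\Spin(n))\bigr),$$
and we give the Poincar\'e series as an explicit rational function (Theorem \ref{main}). In the first new case, $n=12$, the series begins
$$1+u^2+u^3+u^4+u^5+3u^6+2u^7+3u^8+3u^9+5u^{10}+4u^{11}+7u^{12}+\cdots.$$
We also determine which characteristic classes of spin bundles extend to half-spin bundles (Corollary \ref{image}).

The main step is a decomposition of a ring of functions on monic polynomials, up to modules with no higher $\Ga$-cohomology. It is analogous to the decomposition of a permutation module according to stabilizers, and it is constructed from norms and Gysin maps. We then prove the collapse by restricting a filtered Koszul complex to at most three small groups.

We do not resolve the multiplicative extensions, and we do not treat the case $16\mid n$. That case would bear on the mod $2$ cohomology of $BE_8$, which is a direct summand of $H^*(B\HSpin(16))$.

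\section{Preliminaries}

Write $\Ga=\operatorname{Spec}k[t]$, and give $t$ weight $1$. Modules for $\Ga$ and its Frobenius kernels will be graded by weight, compatibly with the coaction. We write $H^{i,w}$ for the part of $H^i$ of weight $w$.

Let $\Gamma$ be a compact Lie group with a central involution $\iota$. Multiplication $\Gamma\times\langle\iota\rangle\to\Gamma$ makes $H^*(B\Gamma)$ a comodule over $H^*(B\langle\iota\rangle)=k[t]$. Thus $H^*(B\Gamma)$ is a $\Ga$-module, with weight equal to degree. The simplicial space $B(\Gamma\times\langle\iota\rangle^\bullet)$ has realization $B(\Gamma/\langle\iota\rangle)$, and its levelwise cohomology is the cobar complex. This gives the spectral sequence used in \cite{Tod}.

\begin{proposition}\label{SS}
There is a convergent spectral sequence of algebras, natural in $(\Gamma,\iota)$,
$$E_2^{i,w}=H^{i,w}(\Ga,H^*(B\Gamma))\Rightarrow H^{i+w}(B(\Gamma/\langle\iota\rangle)).$$
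\end{proposition}

Recall that $H^*(K(\Z/2,2))=k[\theta_0,\theta_1,\ldots]$, where $\theta_0$ is the fundamental class and $\theta_{j+1}=Sq^{2^j}\theta_j$ \cite{Ser}. The degree of $\theta_j$ is $2^j+1$. We use the same names for the pullbacks to $BSO(n)$ along $w_2$, so that $\theta_0=w_2$, $\theta_1=w_3$ and $\theta_2=w_5+w_2w_3$. Set
$$\ell=n/2\ \text{ if } n\equiv4 \pmod 8,\qquad \ell=n/2-1\ \text{ if } 8\mid n.$$
The real half-spin representation on which $\zeta$ acts trivially has dimension $2^\ell$. Let $\eta$ be its top Stiefel--Whitney class. We will use the following theorem of Quillen \cite[Theorem 6.5]{Qui}.

\begin{theorem}\label{Quillen}
The sequence $\theta_0,\ldots,\theta_{\ell-1}$ is regular in $H^*(BSO(n))$, and
$$H^*(B\Spin(n))=H^*(BSO(n))/(\theta_0,\ldots,\theta_{\ell-1})\otimes k[\eta].$$
\end{theorem}

Let $\kappa:BPSO(n)\to K(\Z/2,2)$ classify the double cover $\HSpin(n)\to PSO(n)$. Its pullback to $BSO(n)$ is $w_2$. Hence the $\theta_j$ come from $BPSO(n)$, and they are $\Ga$-invariant. Likewise $\eta$ comes from $B\HSpin(n)$, so it is an invariant and a permanent cycle.

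Suppose that a $\Ga$-module $V$ has nonnegative weights and Hilbert series $V(u)$. The normalized cobar complex is finite-dimensional in each weight, and its Euler characteristic gives
\begin{equation}\label{euler}
\sum_{i,w}(-1)^i\dim H^{i,w}(\Ga,V)\,u^w=(1-u)V(u).
\end{equation}
So it will be enough to compute cohomology in positive degrees.

Let $\lambda_i\in H^{1,2^i}(\Ga,k)$ be the class of $t^{2^i}$. It classifies the self-extension $L_i=\langle1,x^{2^i}\rangle\subset k[x]$ of $k$. Let $U_d\subset k[x]$ be the space of polynomials of degree less than $d$. Then $U_{2^{i+1}}=U_{2^i}\otimes L_i$, so for every module $V$ there is an exact sequence
\begin{equation}\label{gysin}
0\to V\otimes U_{2^i}\to V\otimes U_{2^{i+1}}\to V\otimes U_{2^i}\to0
\end{equation}
whose connecting map is multiplication by $\lambda_i$. We suppress weight shifts in such sequences.

\begin{lemma}\label{additive}
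Let $F$ be a commutative $k$-algebra, let $A\in F[x]$ be a monic additive polynomial of degree $2^j$, and let $K=\ker A$. Then $H^*(K,F)=F[\lambda_0,\ldots,\lambda_{j-1}]$. If $\Ga$ acts on $F[c]$ by $c\mapsto c+A(t)$, then $H^*(\Ga,V)=H^*(K,V/cV)$ for every equivariant $F[c]$-module $V$.
\end{lemma}

\begin{proof}
We show that $H^*(K,F\otimes U_{2^i})$ is free over $F[\lambda_i,\ldots,\lambda_{j-1}]$ on the class of $1$. For $i=j$, the module is the regular representation. Suppose that the claim holds for $i+1$. Then the first map in \eqref{gysin} is surjective on cohomology, so $\lambda_i$ acts injectively with cokernel $F[\lambda_{i+1},\ldots,\lambda_{j-1}]$. This proves the claim for $i$. The second assertion is Shapiro's lemma, since $\operatorname{Spec}F[c]=(\Ga)_F/K$.
\end{proof}

Let $P_d$ be the affine space of monic polynomials of degree $d$, and let $R_d=O(P_d)$. The group $\Ga$ acts by $f(x)\mapsto f(x+t)$, and the coefficient of $x^{d-i}$ has weight $i$.

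Let $q$ be a power of $2$ and let $m$ be odd. For $f\in P_{qm}$ there is a unique $h\in P_q$ with $\deg(f-h^m)<qm-q$, the approximate root of Abhyankar and Moh \cite{AM}. Its coefficients are found recursively, using that $m$ is invertible. Expanding in powers of $h$ gives
\begin{equation}\label{root}
f=h^m+r_2h^{m-2}+\cdots+r_m,\qquad r=(r_2,\ldots,r_m)\in U_q^{m-1}.
\end{equation}
By uniqueness, \eqref{root} commutes with substituting a monic polynomial for $x$. In particular, we have an equivariant isomorphism
$$R_{qm}=R_q\otimes M_q,\qquad M_q=O(U_q^{m-1}).$$
The coefficient of $x^i$ in $r_l$ has weight $ql-i$. Thus $M_q$ has Hilbert series
$$\mu_q(u)=\prod_{i=q+1}^{qm}(1-u^i)^{-1}.$$
The ring $M_q$ is also graded by polynomial degree, and the pieces for this grading are finite-dimensional submodules.

\section{The additive group}

Fix an odd integer $m\geq1$. Let $T_4\subset P_4$ be the space of polynomials $x^4+c$. Let $T_8\subset P_8$ be the space of polynomials $x^8+h_4x^4+h_6x^2+h_7x+c$. For $q=4,8$, set
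$$Y_q=T_q\times U_q^{m-1}\subset P_{qm}.$$
In this section we compute $H^{>0}(\Ga,O(Y_q))$. We begin with an infinitesimal form of Smith theory.

\begin{lemma}\label{smith}
Let $d=2^j>1$, let $\alpha_d=\operatorname{Spec}k[t]/(t^d)$, and let $\xi=\lambda_{j-1}$. Call an $\alpha_d$-module $V$ negligible if $H^*(\alpha_d,V\otimes V')[\xi^{-1}]=0$ for every $\alpha_d$-module $V'$.
\begin{enumerate}
\item[(a)] If $d\nmid e$, then $R_e$ is negligible.
\item[(b)] Write the points of $U_d^a$ as $(p_1,\ldots,p_a)$. Then $O(U_d^a)$ is the direct sum of the invariant subring $k[p_1(0)^d,\ldots,p_a(0)^d]$ and a negligible module.
\end{enumerate}
\end{lemma}

\begin{proof}
Cohomology commutes with filtered colimits, so it is enough to consider finite-dimensional $V'$. We first show that a finite-dimensional equivariant $R_e$-module $V$ is negligible if $d\nmid e$.

Let $e'$ be the largest power of $2$ dividing $e$. Let $h\in R_e[x]$ be the approximate root of degree $e'$ of the universal polynomial. Then
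$$V\otimes V'\otimes U_{e'}\cong(V\otimes V')[x]/(h)$$
is an equivariant $k[x]$-module. It has no higher cohomology, because $\alpha_d$ acts freely on the affine line.

Set $H_i=H^*(\alpha_d,V\otimes V'\otimes U_{2^i})[\xi^{-1}]$. This is a finitely generated module over $k[\lambda_0,\ldots,\lambda_{j-2},\xi^{\pm1}]$. Grade it by $d/2$ times the degree minus the weight. Then $\xi$ has degree zero and $\lambda_0,\ldots,\lambda_{j-2}$ have positive degree, so $H_i$ is bounded below. If $H_{i+1}=0$ and $i\leq j-2$, then \eqref{gysin} shows that $\lambda_i$ acts bijectively on $H_i$. This forces $H_i=0$. Since $e'\leq d/2$, descending induction gives $H_0=0$.

Symmetric polynomials in $e$ variables act on the $e$th symmetric and exterior powers of $k[x]/(x^N)$. Hence $S^eU_N$ and $\Lambda^eU_N$ are negligible when $d\mid N$ and $d\nmid e$. Multiplication by the Vandermonde determinant identifies $R_e$ with $\Lambda^ek[x]$, first over $\Z$ and then over $k$. This module is the union of the $\Lambda^eU_N$, which proves (a).

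For (b), we may assume $a=1$, since the general case follows by taking tensor products. The module $W=U_d^\vee$ is isomorphic to $U_d$ up to a weight shift. So $S^eW$ and $\Lambda^eW$ are negligible for $d\nmid e$. If $e$ is a positive multiple of $d$, all the middle terms of the exact Koszul complex
$$0\to S^{e-d}W\otimes\Lambda^dW\to\cdots\to S^{e-1}W\otimes W\to S^eW\to0$$
are negligible. By induction, $H^*(\alpha_d,S^eW\otimes V')[\xi^{-1}]$ is isomorphic to a shift of $H^*(\alpha_d,V')[\xi^{-1}]$. On the other hand, restriction to constant polynomials splits the invariant line $k\cdot p_1(0)^e$ off $S^eW$. A Noetherian module is not isomorphic to a proper direct summand of itself. Hence the complement of this line is negligible.
\end{proof}

Let $q$ be a power of $2$ and let $e\mid q$. Let $D_{q,e}=R_e\otimes R_{q-e}$ be the ring of functions on pairs $(h,g)$, where $h\in P_q$ and $g\in P_e$ divides $h$. It is a free $R_q$-module. We regard $\phi\in M_{q/e}$ as an element of $M_q$ by evaluating it on the coefficients of $1,x^e,x^{2e},\ldots$ in the $r_l$. Define
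\begin{equation}\label{Phi}
\Phi_{e,\phi}:D_{q,e}\to R_q\otimes M_q,\qquad
\Phi_{e,\phi}(\psi)(h,r)=\sum_{S}\psi(h,g_S)\,\frac{\prod_{y\in S}\phi(r(x+y))}{\delta_S}.
\end{equation}
Here $S$ runs over the $e$-element subsets of the roots of $h$, the polynomial $g_S$ has root set $S$, and $\delta_S=\prod_{y\in S,\,y'\notin S}(y-y')$. The right side is the usual formula for the Gysin map of a Grassmann bundle, so it is a polynomial. The map $\Phi_{e,\phi}$ is $R_q$-linear and $\Ga$-equivariant. If $\phi$ has weight $w$ in $M_{q/e}$, then $\Phi_{e,\phi}$ raises weights by $e^2\omega(\phi)$, where $\omega(\phi)=w-q/e+1$.

\begin{lemma}\label{fixed}
Work over an algebraically closed field of characteristic $2$. Let $A$ be monic and additive of degree $d$. Suppose that $h=\bar h(A)$ is separable, that $r=\bar r(A)$, and that $\psi(h,g)$ is unchanged when $g$ is translated by a root of $A$. Then the value \eqref{Phi} is zero if $d\nmid e$. If $d\mid e$, it equals
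$$\sum_{\bar S}\psi(h,g_{\bar S}(A))\left(\frac{\prod_{y\in\bar S}\phi\bigl(\bar r(A(x)+y)\bigr)}{\delta_{\bar S}}\right)^{d},$$
where $\bar S$ runs over the $(e/d)$-element subsets of the roots of $\bar h$.
\end{lemma}

\begin{proof}
The roots of $A$ form a group of order $d$. It permutes the subsets $S$ without changing the summands of \eqref{Phi}. Orbits with more than one element have even size and contribute zero. The fixed subsets are the sets $S=A^{-1}(\bar S)$, and for these $\delta_S=\delta_{\bar S}^d$.
\end{proof}

For $q=4,8$ and $1<e\mid q$, set $\bar D_{q,e}=D_{q,e}\otimes_{R_q}O(T_q)$. Let $\Sigma_{q,e}$ be the scheme of pairs $(A,\bar h)$, where $A$ is monic additive of degree $e$, $\bar h\in P_{q/e}$, $\bar h(0)=0$ and $\bar h(A)\in T_q$. The point $(h,g)=(\bar h(A),A)$ is fixed by $\ker A$. By Lemma \ref{additive}, we obtain a restriction map
$$\sigma:H^*(\Ga,\bar D_{q,e})\to O(\Sigma_{q,e})[\lambda_i:2^i<e].$$

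\begin{lemma}\label{five}
The map $\sigma$ is injective in positive degrees. Its image $H_{q,e}$ is given by
\begin{align*}
H_{4,4}&=k[\lambda_0,\lambda_1],\\
H_{4,2}&=k[b,\lambda_0]/(b^3),\\
H_{8,8}&=k[h_4,h_6,h_7,\lambda_0,\lambda_1,\lambda_2],\\
H_{8,4}&=k[c_2^2,c_3^2,\lambda_0,\lambda_1]\{1,\lambda_2\}\oplus a_4\,k[a_4,c_2,c_3,\lambda_0,\lambda_1],\\
H_{8,2}&=k[b,a_4,a_6,\lambda_0].
\end{align*}
Here $b$ has weight $1$, the classes $a_i,c_i,h_i$ have weight $i$, and all of these have cohomological degree $0$. In each case, $H^*(\Ga,\bar D_{q,e})$ is generated by $H^0$ as a module over $H^*(\Ga,k)$, and $\lambda_0$ acts injectively in positive degrees.
\end{lemma}

\begin{proof}
For $e=q$, apply Lemma \ref{additive}.

For $e=2$, write $g=x^2+bx+c$ and expand $h$ in powers of $g$, with coefficients in $U_2$. If $q=4$, the equations of $T_4$ say that $h=g^2+b^2g$ and $b^3=0$. If $q=8$, the vanishing of the coefficients of $x^7,x^6,x^5,x^3$ says that $h=g^4+a_4g^2+a_6g$ for constants $a_4,a_6$. Hence
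$$\bar D_{4,2}=R_2/(b^3),\qquad\bar D_{8,2}=R_2[a_4,a_6],$$
and $\sigma$ is an isomorphism by Lemma \ref{additive}.

Now let $(q,e)=(8,4)$. Write $g=x^4+c_1x^3+c_2x^2+c_3x+c_4$ and $h=g(g+p)$ with $p\in U_4$. The vanishing of the coefficients of $x^7,x^6,x^5$ in $h$ says that $p=c_1^2x^2+c_1^3x+p_0$. The coefficient of $x^3$ is then $c_1a_4$, where $a_4=p_0+c_1^2c_2+c_1c_3$. Translation fixes $c_1$ and sends $c_2,c_3$ to $c_2+c_1t$, $c_3+c_1t^2$. It follows that $a_4$ is invariant and that
$$\bar D_{8,4}=R_4[a_4]/(c_1a_4)=R_4\oplus a_4\,(R_4/c_1)[a_4].$$
By Lemma \ref{additive}, $H^*(\Ga,R_4/c_1)=k[c_2,c_3,\lambda_0,\lambda_1]$. In this ring $\lambda_2=c_2\lambda_1+c_3\lambda_0$.

It remains to compute $H^*(\Ga,R_4)$; compare Toda's calculation for $PU(4)$ \cite{Tod}. Filtering $R_4$ by powers of $c_1$ gives a spectral sequence of algebras with
$$E_1=k[c_1,c_2,c_3,\lambda_0,\lambda_1],\qquad d_1c_2=c_1\lambda_0,\qquad d_1c_3=c_1\lambda_1.$$
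Over $k[c_2^2,c_3^2]$, the map $d_1/c_1$ is the Koszul differential for $\lambda_0,\lambda_1$. So the part of $E_2$ in filtration zero is $k[c_2^2,c_3^2,\lambda_0,\lambda_1]\{1,\lambda_2\}$. The part in positive filtration is $c_1k[c_1,c_2^2,c_3^2]$, which lies in cohomological degree zero. There are therefore no more differentials. This gives $H_{8,4}$ and the injectivity of $\sigma$. The last assertions of the lemma follow from the list.
\end{proof}

Define power series $N_1,N_2,N_4$, depending on $m$, by
\begin{equation}\label{N}
\begin{gathered}
N_1(u)=\mu_1(u),\qquad N_2(u)=\frac{\mu_2(u)-N_1(u^4)}{1+u},\\
N_4(u)=\frac{\mu_4(u)-N_1(u^{16})-(1+u^2)(1+u+u^2)N_2(u^4)}{(1+u)(1+u^2)}.
\end{gathered}
\end{equation}

\begin{proposition}\label{decomposition}
There are sets $\mathcal B_q\subset M_q$ for $q=1,2,4$, whose elements are homogeneous for both weight and polynomial degree, with the following properties.
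\begin{enumerate}
\item[(a)] For $q=1,2,4$, the maps \eqref{Phi} give an isomorphism
$$\Phi_q:\bigoplus_{e\mid q}\ \bigoplus_{\phi\in\mathcal B_{q/e}}D_{q,e}\to R_q\otimes M_q,$$
and $\sum_{\phi\in\mathcal B_q}u^{\omega(\phi)}=N_q(u)$.
\item[(b)] For $q=4,8$ and $i>0$, they induce an isomorphism
$$\bigoplus_{1<e\mid q}\ \bigoplus_{\phi\in\mathcal B_{q/e}}H^i(\Ga,\bar D_{q,e})\to H^i(\Ga,O(Y_q)).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\mathcal B_1$ to be the set of monomials in $M_1$. Then (a) holds for $q=1$. Let $q\in\{2,4,8\}$, and assume (a) for smaller powers of $2$. Let $\Phi^+$ be the sum of the $\Phi_{e,\phi}$ with $1<e\mid q$ and $\phi\in\mathcal B_{q/e}$. Let $C$ be its cone, placed in degrees $-1$ and $0$.

We first claim that
\begin{equation}\label{localvanishing}
H^*(\alpha_d,C)[\xi^{-1}]=0\qquad\text{for }1<d\mid q,
\end{equation}
with $\xi$ as in Lemma \ref{smith}. By part (a) of that lemma, the summands with $d\nmid e$ are negligible. If $d\mid e$, expansion in powers of $x^d$ identifies each of $P_e\times P_{q-e}$ and $P_q\times U_q^{m-1}$ with a product of copies of $U_d$, equivariantly for $\alpha_d$. Restrict to the locus of polynomials in $x^d$. By Lemma \ref{smith}(b), this identifies the localized cohomology of $D_{q,e}$ and of $R_q\otimes M_q$ with $H^*(\alpha_d,k)[\xi^{-1}]$ tensored with the rings of $d$th powers in $D_{q/d,e/d}$ and in $R_{q/d}\otimes M_{q/d}$, respectively.

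To compute the map between them, let $\bar\psi\in D_{q/d,e/d}$ be a monomial in the coefficients of the two factors. Let $A$ be the generic monic additive polynomial of degree $d$. Expand $g$ and $h/g$ in powers of $A$, with coefficients $p\in U_d$. Let $\psi$ be the monomial $\bar\psi$ evaluated at the resultants $\operatorname{Res}(A,p)$. Then $\psi$ is invariant under $\ker A$, and it restricts to $\bar\psi^d$ on polynomials in $A$. Lemma \ref{fixed} gives
$$\Phi_{e,\phi}(\psi)(\bar h(A),\bar r(A))=\left(\sum_{\bar S}\bar\psi(\bar h,g_{\bar S})\,\frac{\prod_{y\in\bar S}\phi\bigl(\bar r(A(x)+y)\bigr)}{\delta_{\bar S}}\right)^d.$$
This is a polynomial identity, so we may put $A=x^d$. The resultants become the invariants $p(0)^d$, and the right side becomes $\Phi_{e/d,\phi}(\bar\psi)^d$. Thus, on localized cohomology, $\Phi^+$ is the isomorphism $\Phi_{q/d}$ transported to $d$th powers. This proves \eqref{localvanishing}.

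Next we show that $H^{>0}(\alpha_d,C)=0$ for all $d\mid q$. This is clear for $d=1$. For $d=2^j>1$, we have $L_{j-1}=O(\alpha_d/\alpha_{d/2})$, so there is an exact sequence
$$H^i(\alpha_{d/2},C)\to H^i(\alpha_d,C)\xrightarrow{\ \xi\ }H^{i+1}(\alpha_d,C).$$
By induction, $\xi$ is injective in positive degrees. The vanishing now follows from \eqref{localvanishing}.

Let $C_0=C\otimes_{R_q}k$ be the fibre at the $\alpha_q$-fixed point $h=x^q$. The Koszul complex on the coefficients of $h$ resolves $C_0$ by finitely many complexes $C\otimes V$, with $V$ a finite-dimensional $\alpha_q$-module. Each $V$ is an iterated extension of trivial modules. Hence
\begin{equation}\label{fibre}
H^{>0}(\alpha_q,C_0)=0.
\end{equation}

Suppose that $q\leq4$. By \eqref{fibre}, the fibre of $\Phi^+$ is an isomorphism in the stable category of $\alpha_q$-modules, in each polynomial degree. Its source has no free summand. Indeed, the fibre of $D_{q,q}$ is trivial. The fibre of $D_{4,2}$ has cohomology $H^*(\Ga,\bar D_{4,2})\cong H_{4,2}$, on which $\lambda_0$ is injective even in degree zero. So the fibre of $\Phi^+$ is a split injection with a free complement in $M_q$. Let $\mathcal B_q$ be a homogeneous set of free generators of this complement.

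The fibre of $\Phi_{1,\phi}$ sends $\psi\in k[y]/(y^q)$ to the coefficient of $y^{q-1}$ in $\psi\cdot\phi(r(x+y))$. Its image is the submodule generated by $\phi$. Therefore $\Phi_q$ is an isomorphism on the fibre, and hence an isomorphism by the graded Nakayama lemma. Comparing Hilbert series gives
$$\mu_q(u)=\sum_{e\mid q}\binom{q}{e}_{\!u}\ \sum_{\phi\in\mathcal B_{q/e}}u^{e^2\omega(\phi)},$$
with Gaussian binomial coefficients. This is the recursion \eqref{N}, and (a) follows.

Finally, let $q=4$ or $8$. The orbit of $x^q$ is $\Ga/\alpha_q$. It is all of $T_4$, and it is cut out in $T_8$ by the invariants $h_4,h_6,h_7$. For $q=8$, filter by powers of the ideal of these invariants; this filtration is finite in each weight. In both cases, \eqref{fibre} and Lemma \ref{additive} give $H^{>0}(\Ga,C\otimes_{R_q}O(T_q))=0$. So the map in (b) is bijective for $i\geq2$ and surjective for $i=1$. It is also injective for $i=1$, because $\lambda_0$ acts injectively on its source by Lemma \ref{five}.
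\end{proof}

For $q=4,8$ and $1<e\mid q$, let $X_e$ be the scheme of pairs $(A,\bar f)$, where $A$ is monic additive of degree $e$, $\bar f\in P_{qm/e}$, and $\bar f(A)\in Y_q$. Since $\ker A$ fixes $\bar f(A)$, there is a restriction map
$$\rho_e:H^*(\Ga,O(Y_q))\to O(X_e)[\lambda_i:2^i<e].$$

\begin{corollary}\label{detection}
The maps $\rho_e$ are jointly injective in positive degrees.
\end{corollary}

\begin{proof}
Write $\bar f$ as $(\bar h,\bar r)$ using \eqref{root}. Restrict further to the locus $\bar h(0)=0$, which is $\Sigma_{q,e}\times U_{q/e}^{m-1}$, and call the resulting map $\rho'_e$. We claim that for $\psi\in H^*(\Ga,\bar D_{q,e})$,
\begin{equation}\label{triangular}
\rho'_d\,\Phi_{e,\phi}(\psi)=0\quad(d>e),\qquad\rho'_e\,\Phi_{e,\phi}(\psi)=\sigma(\psi)\,\nu_\phi^{\,e},
\end{equation}
where
$$\nu_\phi=\sum_{\bar h(y)=0}\frac{\phi\bigl(\bar r(A(x)+y)\bigr)}{\bar h'(y)}\in O(\Sigma_{q,e})\otimes M_{q/e}.$$

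By Lemma \ref{five}, it is enough to check this for invariants $\psi$. If $q=8$, each $\Sigma_{8,d}$ is an affine space on which $h=\bar h(A)$ is additive and generically separable. Translation by the roots of $h$ fixes $h$ and permutes the divisors $A+y$ transitively. So for $d=e$ the value $\psi(h,A+y)$ is independent of the root $y$ of $\bar h$, and \eqref{triangular} follows from Lemma \ref{fixed} by density. If $q=4$, we may take $\psi=1$ or $\psi=b^i$. These invariants are defined without the condition $h\in T_4$, and they do not depend on $y$. So we apply Lemma \ref{fixed} without that condition and then specialize.

At the point $(A,\bar h)=(x^e,x^{q/e})$, the element $\nu_\phi$ is the fibre of $\Phi_{1,\phi}(1)$. By Proposition \ref{decomposition}(a), these fibres are linearly independent in $M_{q/e}$ for $\phi\in\mathcal B_{q/e}$. The same is then true of their $e$th powers. By Nakayama's lemma, the $\nu_\phi^e$ form part of a basis of $O(\Sigma_{q,e})\otimes M_{q/e}$ over $O(\Sigma_{q,e})$.

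Now decompose a nonzero class of positive degree by Proposition \ref{decomposition}(b). Let $e$ be the largest index for which it has a nonzero component. Its image under $\rho'_e$ is nonzero, by \eqref{triangular} and the injectivity of $\sigma$.
\end{proof}

\section{Half-spin groups}

Write $n=qm$, with $m$ odd and $q=2^v\in\{4,8\}$. With $N_1,N_2,N_4$ as in \eqref{N}, set
\begin{align*}
\Omega_4(s,u)={}&\frac{N_1(u^{16})}{(1-su)(1-su^2)}+\frac{(1+u+u^2)N_2(u^4)}{1-su},\\[4pt]
\Omega_8(s,u)={}&\frac{N_1(u^{64})}{(1-u^4)(1-u^6)(1-u^7)(1-su)(1-su^2)(1-su^4)}\\
&+\frac{N_2(u^{16})}{(1-u^4)(1-su)(1-su^2)}\left(\frac{1+su^4}{1-u^6}+\frac{u^4}{(1-u^2)(1-u^3)}\right)\\
&+\frac{N_4(u^4)}{(1-u)(1-u^4)(1-u^6)(1-su)}.
\end{align*}
For a Laurent series in $s$, let $[\ \cdot\ ]_+$ denote the sum of the terms with positive exponent of $s$. Define
$$\Theta(s,u)=\Bigl[\Omega_q(s,u)\prod_{j=v}^{\ell-1}\bigl(1+s^{-1}u^{2^j+1}\bigr)\Bigr]_+.$$
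Only finitely many powers of $s$ are discarded, so $\Theta$ is a rational function.

\begin{theorem}\label{main}
Suppose that $4\mid n$ and $16\nmid n$. The spectral sequence
$$E_2=H^*(\Ga,H^*(B\Spin(n)))\Rightarrow H^*(B\HSpin(n))$$
collapses at $E_2$, and
$$\sum_{i\geq0}\dim H^i(B\HSpin(n))\,u^i=\frac{1}{1-u^{2^\ell}}\left(\frac{(1-u)\prod_{j=0}^{\ell-1}(1-u^{2^j+1})}{\prod_{i=2}^n(1-u^i)}+\Theta(u,u)-\Theta(-1,u)\right).$$
\end{theorem}

\begin{proof}
For $v\leq j\leq\ell$, set $V_j=H^*(BSO(n))/(\theta_0,\ldots,\theta_{j-1})$. Tensoring a vector bundle with a line bundle of class $t$ changes $f=x^n+w_1x^{n-1}+\cdots+w_n$ into $f(x+t)$. Thus $H^*(BO(n))=R_n$ as a $\Ga$-module. Comparing the first $q$ coefficients in \eqref{root}, and using that $m$ is odd, we find that
$$V_v=O(Y_q).$$

\emph{Step 1: detection by groups.} For each $e$ with $1<e\mid q$, we choose a group $\Gamma_e$ as follows.
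$$\begin{array}{c|c|l}
q&e&\Gamma_e\\ \hline
8&8&\Spin(8)\times(\Z/2)^m\\
8&4&SO(4)\times(\Z/2)^{2m}\\
8&2&O(2)\times\ker\bigl(\mathrm{sum}:(\Z/2)^{4m}\to\Z/2\bigr)\\
4&4&Sp(1)\times(\Z/2)^m\\
4&2&\bigl(O(2)\times(\Z/2)^{2m}\bigr)\times_{(\Z/2)^2}Q_8
\end{array}$$
In the last row, the maps to $(\Z/2)^2$ are $(\det,\mathrm{sum})$ and the abelianization of the quaternion group.

The first factor has a standard real representation of dimension $e$. Let $\iota$ be a central involution of that factor which acts on it by $-1$. The Stiefel--Whitney polynomial of this representation has the form $A(x)+c$, with $A$ additive. Let $z_1,\ldots,z_{n/e}\in H^1(B\Gamma_e)$ be the coordinate characters, and let $z=\sum z_i$. In each case
$$H^*(B\Gamma_e)=F_e[c],$$
where $\Ga$ acts trivially on $F_e$ and sends $c$ to $c+A(t)$. The ring $F_e$ is generated by the $z_i$, by the coefficients of $A$ (none for $Sp(1)$, where $A=x^4$), and, in the first and last rows, by an Euler class. There are no relations except $z=0$ in the third row and
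\begin{equation}\label{Q8}
z^2+bz+b^2=0,\qquad b^3=0
\end{equation}
in the last row, where $A=x^2+bx$.

For the first row, this description is Theorem \ref{Quillen}. For the last row, use the Serre spectral sequence of the double cover $\Gamma_2\to O(2)\times(\Z/2)^{2m}$. The generator of the cohomology of the fibre and its square transgress to the regular sequence $z^2+bz+b^2$, $z^2b+zb^2$. Its fourth power extends to the Euler class of the quaternionic representation of $Q_8$.

By Lemma \ref{additive}, the spectral sequence of Proposition \ref{SS} for $(\Gamma_e,\iota)$ has $E_2=F_e[\lambda_i:2^i<e]$. The quotients of the first factors by $\iota$ are $SO(8)$, $SO(3)\times SO(3)$, $O(2)$ and $SO(3)$ in the first four rows. In the last row, $\Gamma_2/\langle\iota\rangle\cong\Gamma_2$. In each case $E_2$ and the abutment have the same Poincar\'e series, so the spectral sequence collapses.

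Tensor the standard representation with the sum of the coordinate characters. This gives a representation of $\Gamma_e$ of dimension $n$, with Stiefel--Whitney polynomial
$$\prod_i\bigl(A(x)+c+A(z_i)\bigr).$$
Expanding this product and using the relations above gives $w_1=w_2=0$. So the representation lifts to $\Spin(n)$. After composing with an outer automorphism if necessary, the lift sends $\iota$ to $\zeta$.

The induced map $H^*(\Ga,V_v)\to F_e[\lambda_i:2^i<e]$ is $\rho_e$ followed by the homomorphism $O(X_e)\to F_e$ given by $\bar f=\prod_i(x+A(z_i))$. This homomorphism is injective. Indeed, the map $(A,(z_i))\mapsto(A,\bar f)$ is finite and faithfully flat. Outside the third row, $F_e$ is the coordinate ring of the preimage of $X_e$, possibly with one polynomial variable adjoined. In the last row, this uses that \eqref{Q8} are exactly the equations of that preimage. In the third row, $\operatorname{Spec}F_2\to X_2$ is a finite map between affine spaces of the same dimension, so it is dominant. Corollary \ref{detection} now shows that
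\begin{equation}\label{inject}
H^i(\Ga,V_v)\to\bigoplus_eH^i(\Ga,H^*(B\Gamma_e))\quad\text{is injective for }i>0.
\end{equation}

\emph{Step 2: the $E_2$ page.} Each $\theta_j$ vanishes on every $B\Gamma_e$. By \eqref{inject}, $\lambda_0\theta_j=0$ in $H^1(\Ga,V_v)$.

We show by induction on $j$ that $\lambda_0$ is injective on $H^{>0}(\Ga,V_j)$. For $j=v$, this follows from Proposition \ref{decomposition}(b) and Lemma \ref{five}. Suppose that it holds for some $j<\ell$. Then $\theta_j$ annihilates $H^{>0}(\Ga,V_j)$. Since $\theta_j$ is not a zero divisor in $V_j$, we get exact sequences
\begin{equation}\label{ses}
0\to H^{i,w}(\Ga,V_j)\to H^{i,w}(\Ga,V_{j+1})\to H^{i+1,\,w-2^j-1}(\Ga,V_j)\to0\qquad(i>0).
\end{equation}
These show that $\lambda_0$ is injective on $H^{>0}(\Ga,V_{j+1})$, completing the induction.

By Proposition \ref{decomposition} and Lemma \ref{five}, the series $\sum_{i>0,w}\dim H^{i,w}(\Ga,V_v)s^iu^w$ equals $[\Omega_q]_+$. By \eqref{ses}, the corresponding series for $V_\ell$ is $\Theta$. Formula \eqref{euler} then gives the Hilbert series of $H^0(\Ga,V_\ell)$ as
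$$\frac{(1-u)\prod_{j=0}^{\ell-1}(1-u^{2^j+1})}{\prod_{i=2}^n(1-u^i)}-\Theta(-1,u).$$
By Theorem \ref{Quillen}, $E_2=H^*(\Ga,V_\ell)\otimes k[\eta]$. So the formula in the theorem is the Poincar\'e series of $E_2$ by total degree.

\emph{Step 3: the collapse.} The map \eqref{inject} need not remain injective when $V_v$ is replaced by $V_\ell$. We therefore impose the relations $\theta_j=0$ on cochains, where they can also be imposed on the groups $\Gamma_e$. In this step cochain algebras are $E_\infty$-algebras, and tensor products and cones are derived.

For a pair $(\Gamma,\iota)$, let $\mathcal C(\Gamma)$ be the filtered algebra with increasing filtration
$$W_w\,\mathcal C(\Gamma)=\operatorname{Tot}\,\tau_{\leq w}\,C^*\bigl(B(\Gamma\times\langle\iota\rangle^\bullet)\bigr).$$
Its associated graded is the cobar complex of $H^*(B\Gamma)$. Its spectral sequence is that of Proposition \ref{SS} from $E_2$ onward, by the usual d\'ecalage. Let $\mathcal A=C^*(K(\Z/2,2))$, filtered by its truncations. Let $\mathcal M$ be the tensor product over $\mathcal A$ of the cones of multiplication by $\theta_0,\ldots,\theta_{\ell-1}$, where $\theta_j$ has filtration $2^j+1$.

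Suppose that $\Gamma\to SO(n)$ sends $\iota$ to $-1$. The composite
$$B(\Gamma/\langle\iota\rangle)\to BPSO(n)\xrightarrow{\ \kappa\ }K(\Z/2,2)$$
makes $\mathcal C(\Gamma)$ a filtered $\mathcal A$-algebra. Set $\mathcal K(\Gamma)=\mathcal C(\Gamma)\otimes_{\mathcal A}\mathcal M$. This involves only finitely many cones, so it may be formed before totalization. Write $\operatorname{Kos}_j(\Gamma)$ for the Koszul complex of $\theta_0,\ldots,\theta_{j-1}$ on $H^*(B\Gamma)$. The spectral sequence of $\mathcal K(\Gamma)$ is natural in $\Gamma$ and begins with the hypercohomology
$$H^*(\Ga,\operatorname{Kos}_\ell(\Gamma)).$$
Its differentials lower the weight and raise the total degree by one. Hence they raise the cohomological degree $i$ by at least two.

If $(\Gamma,\iota)$ maps through $(\Spin(n),\zeta)$, then the map to $K(\Z/2,2)$ factors through $B\HSpin(n)$ and is null-homotopic. In that case $\mathcal A\to\mathcal C(\Gamma)$ factors through $k$, and $\mathcal K(\Gamma)$ is a direct sum of shifts of $\mathcal C(\Gamma)$ as a filtered complex. By Step 1, the spectral sequence of each $\mathcal K(\Gamma_e)$ collapses.

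By Theorem \ref{Quillen}, $\operatorname{Kos}_j(SO(n))$ is a resolution of $V_j$. We claim that
\begin{equation}\label{koszulinject}
H^i(\Ga,V_j)\to\bigoplus_eH^i(\Ga,\operatorname{Kos}_j(\Gamma_e))
\end{equation}
is injective for $i>0$ and $v\leq j\leq\ell$. For $j=v$, compose with the projections $\operatorname{Kos}_v(\Gamma_e)\to H^*(B\Gamma_e)$ and use \eqref{inject}. Since $\theta_j=0$ in $H^*(B\Gamma_e)$, the long exact sequence relating $\operatorname{Kos}_j(\Gamma_e)$ to $\operatorname{Kos}_{j+1}(\Gamma_e)$ breaks into short exact sequences. The sequence \eqref{ses} maps to their direct sum. Injectivity on the two outer terms gives injectivity on the middle term, and the claim follows by induction.

A first nonzero differential in the spectral sequence of $\mathcal K(SO(n))$ would take values in degrees $i\geq2$. By naturality, its values would lie in the kernel of \eqref{koszulinject} for $j=\ell$. Hence this spectral sequence collapses as well.

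Finally, the map of filtered $\mathcal A$-modules $\mathcal M\to k$ gives filtered maps
$$\mathcal K(SO(n))\to\mathcal K(\Spin(n))\to\mathcal C(\Spin(n)).$$
On the cohomology of the associated graded at each simplicial level, the composite is unital and linear over $H^*(B(SO(n)\times\langle-1\rangle^\bullet))$. So on initial terms it is the map induced by the inclusion $V_\ell\subset H^*(B\Spin(n))$. It follows that every class in $H^*(\Ga,V_\ell)$ is a permanent cycle in the spectral sequence for $B\HSpin(n)$. These classes and the permanent cycle $\eta$ generate $E_2$ as an algebra, so the spectral sequence collapses.
\end{proof}

For $n=4$ and $n=8$, we have $N_1=1$, $N_2=N_4=0$ and $\ell=v$. The formula then reduces to the Poincar\'e series of $B(Sp(1)\times SO(3))$ and of $BSO(8)$.

The edge homomorphism of the spectral sequence is pullback to $B\Spin(n)$. So the collapse has the following consequence.

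\begin{corollary}\label{image}
Suppose that $4\mid n$ and $16\nmid n$. A class in $H^*(B\Spin(n))$ comes from $B\HSpin(n)$ if and only if it is fixed by the substitution
$$w_i\mapsto\sum_{j=0}^{i}\binom{n-j}{i-j}w_j\,t^{i-j},\qquad\eta\mapsto\eta.$$
The kernel of $H^*(B\HSpin(n))\to H^*(B\Spin(n))$ has Poincar\'e series $\Theta(u,u)/(1-u^{2^\ell})$.
\end{corollary}

\end{document}
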